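# A short proof of single-point uniqueness for a semilinear biharmonic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Li, Liu and Zhang proved that the normal derivative at one boundary point, known for all small Navier data, determines both the analytic potential $q$ and the analytic nonlinearity $F$ in $\Delta^2u+qu=F(x,u)$. We give a short proof. An exact identity exhibits the difference of the potentials as a factor, so only leading-order asymptotics are needed. A scaling argument and the positivity of the Green function of $1-\partial_z^2$ on a half-line then separate $q$ from $F$. The proof also removes the hypothesis that the leading coefficient of $F$ has a nonzero boundary trace.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary and outer unit normal $\nu$. Fix a point $x_0\in\partial\Omega$, a nonempty relatively open set $\Gamma\Subset\partial\Omega\setminus\{x_0\}$, a connected open set $\mathcal O\supset\overline\Omega$, an open interval $I\ni0$, and an exponent $\max\{1,n/3\}<p<\infty$. Thus $W^{4,p}(\Omega)\subset C^1(\overline\Omega)$.

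Write $L_q=\Delta^2+q$, and call $(u,\Delta u)|_{\partial\Omega}$ the *Navier data* of $u$. All potentials are assumed to satisfy

**(A)** $q\in L^\infty(\Omega;\mathbb R)$, and the only solution $v\in H^4(\Omega)$ of $L_qv=0$ with zero Navier data is $v=0$.

Let $F$ be real analytic on $\mathcal O\times I$, with $F(x,0)=\partial_uF(x,0)=0$. For small real $H\in\mathcal X=W^{4-1/p,p}(\partial\Omega)\times W^{2-1/p,p}(\partial\Omega)$, the equation $L_qu=F(x,u)$ has a unique small solution $u\in W^{4,p}(\Omega)$ with Navier data $H$ (see Section 2). The measurement is
$$\Lambda_{q,F}(H)=\partial_\nu u(x_0).$$
Put $\mathcal D=C_c^\infty(\Gamma;\mathbb R)^2\subset\mathcal X$.

**Theorem 1.** *For $j=1,2$, let $q_j$ satisfy* (A)*, be real analytic in $\Omega$, and extend analytically to a neighborhood of $\overline\Gamma$. Let $F_j$ be real analytic on $\mathcal O\times I$ with $F_j(x,0)=\partial_uF_j(x,0)=0$, and suppose that $F_1,F_2$ are not both identically zero. If*
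$$\Lambda_{q_1,F_1}(H)=\Lambda_{q_2,F_2}(H)$$
*for all $H\in\mathcal D$ of sufficiently small $\mathcal X$-norm, then $q_1=q_2$ and $F_1=F_2$.*

### Previous results

Salo and Tzou [9] showed that a single-point measurement determines the coefficient $a$ in $\Delta u+a(x)u^m=0$, where the linear part is known. Fu, Li, Liu and Zhang [3, Theorem 1.1] proved Theorem 1 under two further assumptions: the first nonzero Taylor coefficient in $u$ of each $F_j$ does not vanish identically on $\Gamma$, and the maps agree for all small $H\in\mathcal X$. So Theorem 1 contains their theorem.

To my knowledge, theirs is the only previous proof. It matches the Cauchy data of two adjoint functions and shows, by unique continuation for an elliptic system, that these vanish to order one or three. It then follows the $r$th normal derivative of $q$ through the Taylor recursion for the adjoint function, and through a hierarchy of transport equations to order $r+4$, where its contribution is found in closed form. A coupled induction on the derivatives of $q$ and of the leading coefficient of $F$ leads to $2\times2$ systems. Their invertibility is proved by convexity when $F$ has order $m\ge3$, and by explicit evaluation when $m=2$.

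### What is new

The main contribution is a simpler proof, which rests on three points.

1. **One linear statement**, Proposition 3, recovers both $q$ and $F$, for every order $m$. It concerns arbitrary weights. We therefore need no information on the boundary derivatives of the adjoint function except that they do not all vanish. The first linearization of the data is not used.
2. **An exact identity**, (9) below, contains $q_1-q_2$ as a factor. Its first nonzero normal derivative then appears in a *leading* term. No higher amplitude is computed, and there is no coupled induction.
3. **Scaling and positivity** (Lemma 5) give the required nondegeneracy in a few lines, for all orders of vanishing at once. This is also why the boundary hypothesis on $F$ disappears.

Several ingredients are borrowed. Expanding in small data is the higher-order linearization method of [2, 8]. Representing the measurement by an adjoint function is as in [3, 9], and freezing all but two inputs is as in [9]. Detecting the first nonzero normal derivative with oscillating data goes back to Kohn and Vogelius [6]. The boundary-layer form of the test solutions, with the two modes $e^{-z}$ and $ze^{-z}$, is as in [3]. Identity (9) is in the spirit of Alessandrini's identity [1]. No result of [3] is used.

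## 2. Preliminaries

Put $V=\Omega\cup\Gamma$, so that $C^\infty(V)$ means smooth up to $\Gamma$. Such a function is *flat* at $y\in\Gamma$ if its Taylor series at $y$ is zero. Formal power series have no zero divisors, so a product is flat at $y$ only if one of its factors is.

Besides the Sobolev embedding and trace theorems, we use three classical facts.

- **Dirichlet problem** [4, Chapter 9]. For $1<s<\infty$ and $j\ge0$, the inverse $K$ of the Dirichlet Laplacian is bounded from $W^{j,s}(\Omega)$ to $W^{j+2,s}(\Omega)$, and is symmetric. If $f\in L^s(\Omega)\cap W^{j,s}_{\rm loc}(V)$, then $Kf\in W^{j+2,s}_{\rm loc}(V)$.
- **Poisson kernel** (see [7] and [9, Lemma 2.1]). The Poisson kernel $P$ of $\Delta$ with pole $x_0$ is harmonic in $\Omega$, smooth on $\overline\Omega\setminus\{x_0\}$, and satisfies $0<P(x)\le C|x-x_0|^{1-n}$ in $\Omega$. For $f\in C^\infty(\overline\Omega)$ we have $\partial_\nu Kf(x_0)=\int_\Omega Pf$.
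- **Analytic regularity** [5, Theorem 8.6.1]. Solutions of a linear elliptic equation with real-analytic coefficients on an open set are real analytic.

### The forward problem

The operator $u\mapsto K^2(qu)$ maps $L^\infty$ into $W^{4,s}$ for every finite $s$, so it is compact on $L^\infty$. By (A), $\mathrm{Id}+K^2q$ is injective on $L^\infty$, hence invertible. Therefore
$$G_q=(\mathrm{Id}+K^2q)^{-1}K^2$$
is the inverse of $L_q$ with zero Navier data. Since $G_qf=K^2(f-qG_qf)$, it is bounded from $L^p$ to $W^{4,p}$. In particular it is bounded on $L^\infty$.

Given $H\in\mathcal X$, solving two Dirichlet problems gives a biharmonic $E\in W^{4,p}$ with Navier data $H$, and $E$ is smooth if $H$ is. Then $S_qH=E-G_q(qE)$ is the unique solution of $L_qv=0$ with data $H$. The nonlinear problem is equivalent to
$$u=S_qH+G_qF(\cdot,u).\tag{1}$$
For small $H$, the right side is a contraction on a small ball of $L^\infty$. This gives the unique small solution. If $H$ is fixed and $v=S_qH$, the solution with data $\varepsilon H$ satisfies
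$$u=\varepsilon v+O(\varepsilon^2)\quad\text{in }L^\infty.\tag{2}$$

The functional $f\mapsto\partial_\nu G_qf(x_0)$ is bounded on $L^p$. It therefore equals $\int_\Omega\Psi_qf$ for a real function $\Psi_q\in L^{p'}$, the *adjoint function*. By (1),
$$\Lambda_{q,F}(\varepsilon H)=\varepsilon\,\partial_\nu v(x_0)+\int_\Omega\Psi_q\,F(x,u)\,dx.\tag{3}$$

**Lemma 2.** *Let $q$ be as in Theorem 1. Then $\Psi_q$, and $S_qH$ for $H\in\mathcal D$, belong to $C^\infty(V)$. There is a point of $\Gamma$ at which $\Psi_q$ is not flat.*

*Proof.* For $f\in C^\infty(\overline\Omega)$ we have $G_q(f+qK^2f)=K^2f$. Hence
$$\int_\Omega\Psi_q(f+qK^2f)=\partial_\nu K^2f(x_0)=\int_\Omega P\,Kf.$$
Fix $s>1$ with $P,\Psi_q\in L^s$. The symmetry of $K$ gives
$$\Psi_q=KP-K^2(q\Psi_q).\tag{4}$$
Here $KP$ and $q$ are smooth on $V$. So $\Psi_q\in W^{j,s}_{\rm loc}(V)$ implies $\Psi_q\in W^{j+4,s}_{\rm loc}(V)$, and thus $\Psi_q\in C^\infty(V)$. The same argument applies to $S_qH=E-K^2(qS_qH)$.

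Since $P$ is harmonic and nonzero, (4) also shows that $L_q\Psi_q=0$ and $\Psi_q\not\equiv0$. Suppose $\Psi_q$ is flat on all of $\Gamma$. Take a ball $D$ centered on $\Gamma$, so small that $D\cap\partial\Omega\subset\Gamma$ and $q$ is analytic on $\Omega\cup D$. The extension of $\Psi_q$ by zero is a smooth solution of $L_q\Psi_q=0$ on the connected set $\Omega\cup D$. It is therefore analytic. As it vanishes on $D\setminus\overline\Omega$, it vanishes identically, a contradiction. ∎

## 3. Reduction to a linear statement

The following proposition, proved in Section 4, involves no analyticity.

**Proposition 3.** *Let $q_1,q_2\in C^\infty(V)$ satisfy* (A)*, and let $c_1,c_2\in L^1(\Omega)\cap C^\infty(V)$ be real. Suppose that*
$$\int_\Omega c_1\,(S_{q_1}H)^2=\int_\Omega c_2\,(S_{q_2}H)^2\qquad\text{for all }H\in\mathcal D.\tag{5}$$

(a) *If $q_1=q_2$, then $c_1-c_2$ is flat on $\Gamma$.*

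(b) *In all cases, $c_1\,(q_1-q_2)$ is flat on $\Gamma$.*

**Proof of Theorem 1.** Write $\Psi_j=\Psi_{q_j}$ and $S_j=S_{q_j}$.

*The potential.* After interchanging the indices if necessary, there is $m\ge2$ such that, uniformly on $\overline\Omega$,
$$F_j(x,u)=a_j(x)u^m+O(|u|^{m+1}),\qquad a_1\not\equiv0.$$
The $a_j$ are analytic on $\mathcal O$, and $a_2$ may be zero. Insert (2) into (3) and compare the coefficients of $\varepsilon^m$:
$$\int_\Omega\Psi_1a_1(S_1H)^m=\int_\Omega\Psi_2a_2(S_2H)^m,\qquad H\in\mathcal D.$$

By Lemma 2, choose $y_*\in\Gamma$ at which $\Psi_1$ is not flat. Choose $H_*\in\mathcal D$ whose first component equals $1$ at $y_*$, and put $\omega_j=S_jH_*$. Replace $H$ by $H_*+\tau H$ and compare the coefficients of $\tau^2$. This gives (5) with
$$c_j=\Psi_ja_j\omega_j^{m-2}.$$
By Proposition 3(b), $\Psi_1a_1\omega_1^{m-2}(q_1-q_2)$ is flat at $y_*$. The first three factors are not flat there, since $a_1$ is a nonzero analytic function and $\omega_1(y_*)=1$. Hence $q_1-q_2$ is flat at $y_*$. By analyticity, $q_1=q_2=:q$.

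*The nonlinearity.* Suppose $F_1\ne F_2$. Then
$$F_1-F_2=b(x)u^\ell+O(|u|^{\ell+1})$$
for some $\ell\ge2$ and some analytic $b\not\equiv0$ on $\mathcal O$. Let $H\in\mathcal D$ and $v=S_qH$, and let $u_1,u_2$ be the two solutions with data $\varepsilon H$. By (2) and $\partial_uF_2(x,0)=0$,
$$F_1(\cdot,u_1)-F_2(\cdot,u_2)=\varepsilon^\ell bv^\ell+O(\varepsilon^{\ell+1})+O\big(\varepsilon\|u_1-u_2\|_\infty\big).$$
By (1), applying $G_q$ to the left side gives $u_1-u_2$. Thus $\|u_1-u_2\|_\infty=O(\varepsilon^\ell)$, and (3) yields
$$\int_\Omega\Psi_1b\,(S_qH)^\ell=0,\qquad H\in\mathcal D.$$
Replacing $H$ by $H_*+\tau H$ again gives (5), now with $c_1=\Psi_1b\,\omega_1^{\ell-2}$ and $c_2=0$. By Proposition 3(a), $b$ is flat at $y_*$. So $b\equiv0$, a contradiction. ∎

## 4. Proof of the linear statement

### 4.1. Leading terms of oscillating functions

Use boundary normal coordinates $x=y-t\nu(y)$, with $y\in\partial\Omega$ and $0\le t<2\delta$. In these coordinates
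$$\Delta=\partial_t^2+\alpha(y,t)\partial_t+\Delta_t,\qquad dx=J(y,t)\,dS(y)\,dt,\qquad J(y,0)=1,$$
where $\alpha,J$ are smooth and $\Delta_t$ is the Laplacian of the hypersurface at distance $t$.

Every point of $\Gamma$ has arbitrarily small neighborhoods $U\Subset\Gamma$ carrying a smooth real function $\rho$ with $|\nabla_{\partial\Omega}\rho|=1$: take the geodesic distance in $\partial\Omega$ from a nearby point outside $\overline U$. Fix such $U$ and $\rho$.

We say that $c\in C^\infty(V)$ has *order $\ge k$* if $c=t^k\tilde c$ on $U\times[0,2\delta)$ with $\tilde c$ smooth. We then put $\sigma_k(c)=\tilde c(\cdot,0)$. By Taylor's formula, if $\sigma_k(c)\equiv0$ then $c$ has order $\ge k+1$.

An *amplitude* is a smooth function $A(y,z,h)$ on $U\times[0,\infty)\times[0,1]$ such that

- $A$ vanishes for $y$ outside a compact subset of $U$, and for $hz\ge\delta$;
- $A$ and all its derivatives decay faster than any power of $z$, uniformly in $y$ and $h$.

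Its *profile* is $A_0=A|_{h=0}$. Fix a smooth cutoff $\chi(t)$ equal to $1$ near $0$ and to $0$ for $t\ge\delta$. Every smooth $A_0(y,z)$ with compact $y$-support and the above decay is a profile, namely that of $\chi(hz)A_0$. If $A_0=0$, then $A/h=\int_0^1(\partial_hA)(y,z,sh)\,ds$ is again an amplitude.

For $0<h\le1$, define a smooth function on $\overline\Omega$ by
$$[A]=e^{i\rho(y)/h}A(y,t/h,h),$$
extended by zero. A family $u=u_h$ in $L^\infty(\Omega)$ is a *packet with profile $A_0$* if, for every $M$, there is an amplitude $A$ with this profile such that $\|u-[A]\|_\infty=O(h^M)$.

Finally, let $T=1-\partial_z^2$. Its inverse on $L^2(0,\infty)$ with the Dirichlet condition at $z=0$ is
$$Rf(z)=\frac12\int_0^\infty\big(e^{-|z-\zeta|}-e^{-z-\zeta}\big)f(\zeta)\,d\zeta.\tag{6}$$
The kernel is strictly positive for $z,\zeta>0$. Formula (6) and the equation $(Rf)''=Rf-f$ show that $R$, acting in $z$, maps profiles to profiles.

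**Lemma 4.** *Let $u,w$ be packets with profiles $A_0,B_0$. Let $c\in L^1(\Omega)\cap C^\infty(V)$ have order $\ge k$, and let $q\in C^\infty(V)$ satisfy* (A)*.*

(i) *As $h\to0$,*
$$h^{-k-1}\int_\Omega c\,u\overline w\,dx\longrightarrow\int_U\int_0^\infty\sigma_k(c)\,z^kA_0\overline{B_0}\,dz\,dS.$$

(ii) *If $c$ is bounded, then $h^{-k}cu$ is a packet with profile $\sigma_k(c)z^kA_0$.*

(iii) *$h^{-4}G_qu$ is a packet with profile $R^2A_0$.*

(iv) *If $T^2A_0=0$, there is a packet $v$ with profile $A_0$ that solves $L_qv=0$ and has Navier data in $\mathcal D+i\mathcal D$.*

*Proof.* Multiplication by a bounded function, integration against $c$, and $G_q$ are all bounded on $L^\infty$. Since $M$ is arbitrary, we may therefore assume $u=[A]$ and $w=[B]$.

Substituting $t=hz$ gives (i), by dominated convergence. The identity $h^{-k}c[A]=[z^k\tilde c(y,hz)A]$ gives (ii).

For any amplitude $C$, direct differentiation and $|\nabla_{\partial\Omega}\rho|=1$ show that $h^2\Delta[C]=[C']$, where $C'$ is an amplitude with profile $-TC_0$. Applying this twice,
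$$h^4L_q[C]=[C''],\qquad C''_0=T^2C_0.\tag{7}$$

For (iii), take
$$C_0=R^2A_0,\qquad C=\chi(hz)\big(1-\tfrac12\alpha(y,0)hz\big)C_0.$$
At $z=0$, both $C_0$ and $TC_0=RA_0$ vanish, hence so does $\partial_z^2C_0$. It follows that
$$C=0,\qquad\partial_z^2C+h\alpha(y,0)\partial_zC=0\qquad\text{at }z=0.$$
These equations say that $[C]$ has zero Navier data. By (7), $h^4L_q[C]=[A]-h[A']$ for some amplitude $A'$. Therefore
$$G_q[A]=h^4[C]+hG_q[A'].$$
Apply the same formula to $A'$, and repeat. After $M+4$ steps,
$$G_q[A]=h^4[C+hC^*]+h^{M+4}G_q[A^*]$$
for some amplitudes $C^*,A^*$. Since $G_q[A^*]$ is bounded in $L^\infty$, this proves (iii).

For (iv), (7) gives $h^4L_q[A]=h[A']$ for some amplitude $A'$. Then
$$v=[A]-G_qL_q[A]=[A]-h\big(h^{-4}G_q[A']\big)$$
solves $L_qv=0$ and has the same Navier data as $[A]$. By (iii), it is a packet with profile $A_0$. ∎

### 4.2. A lemma on the half-line

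Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(0,\infty)$. The functions
$$\phi_\theta(z)=(1-\theta z)e^{-z},\qquad\theta\in\mathbb R,$$
satisfy $T^2\phi_\theta=0$.

**Lemma 5.** *For integers $k,r\ge0$, put*
$$\mathcal J(\phi)=\frac{\langle z^k\phi,\,R^2(z^r\phi)\rangle}{\langle z^{k+r+4}\phi,\,\phi\rangle}.$$
*Then $\theta\mapsto\mathcal J(\phi_\theta)$ is not constant.*

*Proof.* The families $\phi_\theta$ and $e^{-(1+\theta)z}$ agree to first order at $\theta=0$, in $L^2$ with any polynomial weight. So it suffices to show that $\lambda\mapsto\mathcal J(e^{-\lambda z})$ has nonzero derivative at $\lambda=1$.

For $\mu>0$, let $R_\mu=(\mu-\partial_z^2)^{-1}$ be the Dirichlet resolvent. Then $R_1=R$ and $\partial_\mu R_\mu=-R_\mu^2$. Under the substitution $\zeta=\lambda z$, the operator $T$ becomes $\lambda^2(\lambda^{-2}-\partial_\zeta^2)$. The numerator and denominator of $\mathcal J(e^{-\lambda z})$ both acquire the factor $\lambda^{-k-r-5}$, so
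$$\mathcal J(e^{-\lambda z})=\frac{\langle z^ke^{-z},\,R_{\lambda^{-2}}^2(z^re^{-z})\rangle}{\langle z^{k+r+4}e^{-z},\,e^{-z}\rangle}.$$
Hence
$$\frac{d}{d\lambda}\mathcal J(e^{-\lambda z})\Big|_{\lambda=1}=\frac{4\,\langle z^ke^{-z},\,R^3(z^re^{-z})\rangle}{\langle z^{k+r+4}e^{-z},\,e^{-z}\rangle}>0,\tag{8}$$
because $R$ has a positive kernel. ∎

### 4.3. Proof of Proposition 3

Put $Q=q_1-q_2$ and $d=c_1-c_2$. For real $\beta\in C_c^\infty(U)$ and $\theta\in\mathbb R$, Lemma 4(iv) gives a packet $v$ with profile $\beta(y)\phi_\theta(z)$ that solves $L_{q_2}v=0$. Set
$$w=G_{q_1}(Qv).$$
Then $L_{q_1}(v-w)=0$, and $v-w$ has the same Navier data as $v$. Apply (5) to the real and imaginary parts of these data and add. This gives $\int c_1|v-w|^2=\int c_2|v|^2$, that is,
$$\int_\Omega d\,|v|^2=2\operatorname{Re}\int_\Omega c_1v\overline w-\int_\Omega c_1|w|^2.\tag{9}$$

We use the following observation.

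$(*)$ *If the left side of* (9) *is $O(h^{N+1})$ for $\theta=0$ and every $\beta$, then $d$ has order $\ge N$.*

Indeed, suppose $d$ has order $\ge j$ with $j<N$. Lemma 4(i) gives $\int_U\sigma_j(d)\beta^2\,dS=0$ for every $\beta$. Hence $\sigma_j(d)\equiv0$, and $d$ has order $\ge j+1$.

(a) If $Q=0$, the right side of (9) is zero. By $(*)$, $d$ is flat on $U$. Such sets $U$ cover $\Gamma$.

(b) Suppose $c_1Q$ is not flat at some point of $\Gamma$. Non-flatness is an open condition, so we may choose $U$ on which neither $c_1$ nor $Q$ is flat at any point. Let $r$ be the largest integer such that $Q$ has order $\ge r$, and shrink $U$ so that $\sigma_r(Q)$ has no zeros. On this smaller set, let $k$ be the largest integer such that $c_1$ has order $\ge k$. Then
$$\sigma_k(c_1)\,\sigma_r(Q)\not\equiv0\quad\text{on }U.\tag{10}$$

Put $N=k+r+4$. By Lemma 4(ii) and (iii), $h^{-r-4}w$ is a packet with profile $\sigma_r(Q)\,\beta\,R^2(z^r\phi_\theta)$. By Lemma 4(i), the last integral in (9) is $O(h^{k+2r+9})=o(h^{N+1})$, and the whole right side of (9) equals
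$$2h^{N+1}\,\langle z^k\phi_\theta,R^2(z^r\phi_\theta)\rangle\int_U\sigma_k(c_1)\sigma_r(Q)\,\beta^2\,dS+o(h^{N+1}).$$

By $(*)$, $d$ has order $\ge N$. Divide (9) by $h^{N+1}$ and let $h\to0$, applying Lemma 4(i) to the left side. Since $\beta$ is arbitrary, we obtain
$$\sigma_N(d)=2\,\sigma_k(c_1)\,\sigma_r(Q)\,\mathcal J(\phi_\theta)\qquad\text{on }U,\text{ for every }\theta\in\mathbb R.$$
The left side does not depend on $\theta$. By (10) and Lemma 5, the right side does. This contradiction proves (b), and completes the proof of Theorem 1. ∎
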